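\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\KK{{\mathbb K}}
\newcommand\Kbar{\overline{\KK}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\CC{{\mathbb C}}
\newcommand\FF{{\mathbb F}}
\newcommand\kx{\KK^\times}
\newcommand\Ksq{\KK^\times/\KK^{\times2}}
\newcommand\HH{{\mathcal H}}
\newcommand\Tbar{\overline{T}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\charr{char}

\begin{document}

\title[Splitting automorphism groups of quantum tori]{Splitting the automorphism groups\\ of quantum tori}
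\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The automorphism group of a quantum torus of rank $n$ over a field $\KK$ is an extension of a subgroup of $\GL_n(\ZZ)$ by $(\kx)^n$. Neeb proved that this extension splits when $n=2$ and left the higher ranks open. We give a splitting criterion for all quantum tori over all fields, and we make it explicit in three cases. At roots of unity, the extension splits if and only if $n\le2$ or the PI degree is not divisible by $4$. When the parameters are powers of a non-root of unity $q$, it splits if and only if $q$ is a square in $\KK$ or the matrix of exponents has rank at most $2$ modulo $2$. For $n=3$ and arbitrary parameters, it fails to split exactly when the parameters generate a group of torsionfree rank at most $1$ containing an element of order $4$. The first of these results strengthens Galindo's nonsplitting theorem for Clifford groups.
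\end{abstract}

\subjclass[2020]{16S35, 16W20, 16T20, 20E22, 20J06}

\keywords{quantum torus, automorphism group, split extension, binomial ideal, twisted group algebra, quadratic refinement, Clifford group}

\maketitle

\section{Introduction}

We study when the symmetries of the exponent lattice of a quantum torus can be made to act on the quantum torus itself. Each such symmetry is induced by an algebra automorphism, which is unique up to rescaling the generators. The question is whether these automorphisms can be chosen compatibly with composition. We first recall the problem and what is known about it.
\medskip

Let $T=\KK\langle x_1^{\pm1},\dots,x_n^{\pm1}\mid x_ix_j=q_{ij}x_jx_i\rangle$ be a quantum torus of rank $n$ over a field $\KK$, and let $\lambda$ be the bicharacter of $\ZZ^n$ that records the commutation of monomials. There is an exact sequence
\begin{equation}\label{seq}
1\longrightarrow\Hom(\ZZ^n,\kx)\longrightarrow\Aut T\longrightarrow\Aut(\ZZ^n,\lambda)\longrightarrow1
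\end{equation}
(see \cite{OP,Neeb}). For $n=2$ and $q_{12}$ not a root of unity, Kirkman, Procesi and Small stated that \eqref{seq} splits \cite[Theorem 1.5]{KPS}. Neeb proved that it splits for $n=2$, for every parameter and every field \cite{Neeb}. His paper is mainly concerned with \emph{rational} quantum tori, those for which all $q_{ij}$ are roots of unity, and it leaves open whether \eqref{seq} splits when $n\ge3$. As far as we know, the split cases have not been determined since, even for rational quantum tori or for $n=3$.

More is known about some related extensions of finite groups. The projective Clifford group of a finite abelian group $A$ is an extension of the symplectic group of $A\oplus\widehat A$. Its splitting was studied by Bolt, Room and Wall \cite{BRW} for elementary abelian $A$ (see also Griess \cite{Gri}), and by Korbel\'a\v r and Tolar \cite{KT} for cyclic $A$. Galindo recently proved their conjecture that it splits if and only if $4\nmid|A|$ \cite{Gal}. This does not settle the problem for \eqref{seq}, since the obstruction can disappear on passing to a quantum torus; by Neeb's theorem it does disappear in rank $2$. When all $q_{ij}=\pm1$, the restriction of \eqref{seq} to the isometry group of an even lattice is familiar from lattice vertex algebras \cite[Chapter 5]{FLM}. For root lattices it is closely related to normalizers of maximal tori, some of which do not split \cite{CWW}. One should therefore expect \eqref{seq} to fail to split sometimes, and our aim is to say when.
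\medskip

Call $T$ \emph{split} if \eqref{seq} splits, and let $\Lambda$ be the subgroup of $\kx$ generated by the $q_{ij}$. Our general result separates the problem into two independent parts:
\begin{itemize}
\item \emph{A quantum torus is split if and only if $\lambda$, taken modulo squares, has an invariant quadratic refinement, and a certain system of equations in signs $\pm1$ has a solution. The second condition is unaffected by field extensions, and it holds whenever $\Lambda$ has no element of order $2$.} [Theorems \ref{criterion} and \ref{no2}]
\end{itemize}
We then obtain the following classifications, each over an arbitrary field.
\begin{itemize}
\item \emph{A rational quantum torus is split if and only if its rank is at most $2$ or its PI degree is not divisible by $4$.} [Theorem \ref{rational}]
\item \emph{If $q_{ij}=q^{b_{ij}}$ where $q$ is not a root of unity, then $T$ is split if and only if $q$ is a square in $\KK$ or $(b_{ij})$ has rank at most $2$ modulo $2$.} [Theorem \ref{uniparameter}]
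\item \emph{A quantum torus of rank $3$ fails to be split if and only if $\Lambda$ contains an element of order $4$ and has torsionfree rank at most $1$.} [Theorem \ref{rank3}]
\end{itemize}
The first two of these cover all quantum tori for which $\Lambda$ is cyclic. They have two further consequences:
\begin{itemize}
\item \emph{All quantum tori over $\KK$ are split if and only if $\KK$ is perfect of characteristic $2$.} [Corollary \ref{fields}]
\item \emph{The nonsplitting half of Galindo's theorem follows from the rational case, by passing to a quotient modulo a binomial ideal.} [Corollary \ref{clifford}]
\end{itemize}
When $n\ge4$ and $\Lambda$ is not cyclic, we have the general criterion but not a list in closed form. Example \ref{lattices} shows that this case contains the lifting problem for the isometry groups of all positive definite even lattices.

\subsection{Notation and conventions}
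The base field $\KK$ is arbitrary, $\Kbar$ is an algebraic closure, and $\KK^{\times2}$ is the group of nonzero squares in $\KK$. Automorphisms of algebras are linear over the relevant base field. A \emph{sign} is an element of the subgroup $\{\pm1\}$ of $\kx$, which is trivial in characteristic $2$.

Set $\Gamma:=\ZZ^n$, with standard basis $e_1,\dots,e_n$. A bicharacter $\lambda$ of $\Gamma$ is \emph{alternating} if $\lambda(\alpha,\alpha)=1$ for all $\alpha$, and then $\rad\lambda:=\{\alpha\in\Gamma\mid\lambda(\alpha,\Gamma)=1\}$. When an automorphism of $\Gamma$ is given by its values on some members of a basis, it fixes the other members.

\section{Quantum tori and their automorphisms}\label{prelim}
We set up the sequence \eqref{seq} and record three elementary ways of producing splittings.

\subsection{}
Let $\lambda:\Gamma\times\Gamma\to\kx$ be an alternating bicharacter, and put $q_{ij}:=\lambda(e_i,e_j)$. The corresponding quantum torus $T=T_\lambda$ has a basis consisting of the elements $x^\alpha:=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ for $\alpha\in\Gamma$, and
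$$x^\alpha x^\beta=\lambda(\alpha,\beta)x^\beta x^\alpha\qquad\forall\;\alpha,\beta\in\Gamma.$$
The elements of $\kx x^\alpha$ are the \emph{monomials of degree $\alpha$}. If a $\Gamma$-graded algebra has one-dimensional components, spanned by units which commute according to $\lambda$, then it is isomorphic to $T_\lambda$ as a graded algebra: send each $x_i$ to a unit of degree $e_i$. The center of $T$ is spanned by the monomials with degrees in $\rad\lambda$.

\subsection{}\label{auts}
Set
$$G:=\Aut(\Gamma,\lambda)\subseteq\GL_n(\ZZ),\qquad\HH:=\Hom(\Gamma,\kx).$$
Since $\Gamma$ can be totally ordered, the units of $T$ are the monomials. Hence every $\phi\in\Aut T$ satisfies $\phi(\KK x^\alpha)=\KK x^{g\alpha}$ for a unique $g\in G$, and we say that $\phi$ \emph{lies over} $g$. Conversely, given $g\in G$ and any monomials $y_i$ of degree $ge_i$, the rule $x_i\mapsto y_i$ defines an automorphism over $g$. The automorphisms over $1$ are the maps $x^\alpha\mapsto\chi(\alpha)x^\alpha$ with $\chi\in\HH$, and we identify them with $\HH$. This gives \eqref{seq}.

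A \emph{lifting} of a subgroup $H\le G$ to $T$ is a homomorphism $\sigma:H\to\Aut T$ such that $\sigma(g)$ lies over $g$ for all $g\in H$. Thus $T$ is split if and only if $G$ lifts to $T$. Note that $-1$ is always a central element of $G$. If $\iota$ lies over $-1$, then
\begin{equation}\label{inverts}
\iota\chi\iota^{-1}=\chi^{-1}\qquad\forall\;\chi\in\HH.
\end{equation}

Part (b) of the following lemma is the standard symmetric (Weyl) normalization of monomials.

\begin{lemma}\label{basic}
Let $H$ be a subgroup of $G$.

{\rm(a)} Suppose $\lambda=\lambda'\lambda''$ for $H$-invariant alternating bicharacters $\lambda'$, $\lambda''$. If $H$ lifts to $T_{\lambda'}$ and to $T_{\lambda''}$, then $H$ lifts to $T_\lambda$.

{\rm(b)} If $\lambda=\mu^2$ for an $H$-invariant alternating bicharacter $\mu$ with values in $\kx$, then $H$ lifts to $T_\lambda$.

{\rm(c)} Suppose $\Gamma=\Gamma'\oplus\Gamma''$ with $\lambda(\Gamma',\Gamma'')=1$. If $T$ is split, so is the quantum torus $T':=\bigoplus_{\alpha\in\Gamma'}\KK x^\alpha$.
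\end{lemma}

\begin{proof}
(a) The subalgebra $\bigoplus_\alpha\KK\,x^\alpha\otimes x^\alpha$ of $T_{\lambda'}\otimes T_{\lambda''}$ is graded isomorphic to $T_\lambda$, and it is stable under the diagonal action of $H$.

(b) The algebra with basis $(X^\alpha\mid\alpha\in\Gamma)$ and multiplication $X^\alpha X^\beta=\mu(\alpha,\beta)X^{\alpha+\beta}$ is graded isomorphic to $T_\lambda$. Let $g\in H$ act by $X^\alpha\mapsto X^{g\alpha}$.

(c) Embed $\Aut(\Gamma',\lambda)$ in $G$ by letting it act trivially on $\Gamma''$. Every automorphism of $T$ over this subgroup preserves $T'$, so a lifting restricts to $T'$.
\end{proof}

\subsection{}\label{normalform}
We shall use the skew normal form for integer matrices \cite[Theorem IV.1]{New}. Let $B:\Gamma\times\Gamma\to\ZZ$ be an alternating bilinear form and $r:=\lfloor n/2\rfloor$. Then $\Gamma$ has a basis $a_1,b_1,\dots,a_r,b_r$, with one more vector if $n$ is odd, such that $B(a_i,b_i)=d_i$ where $d_1\mid d_2\mid\cdots\mid d_r$, while all other pairs of basis vectors are orthogonal. The last few $d_i$ may be zero.

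\section{A criterion for splitting}\label{sec.criterion}
Since $-1$ is central in $G$, the image of a lifting centralizes an automorphism over $-1$. We compute such centralizers, first over $\Kbar$ and then over $\KK$, and so obtain a criterion valid for all quantum tori. The argument refines the familiar fact that a central element acting as $-1$ forces group cohomology to be killed by $2$.

\subsection{}
Set $\Tbar:=\Kbar\otimes_\KK T$, and view $\Aut T$ as a subgroup of $\Aut\Tbar$. Choosing square roots of the $q_{ij}$ for $i<j$, fix an alternating bicharacter $\mu:\Gamma\times\Gamma\to\Kbar^\times$ with $\mu^2=\lambda$. It need not be $G$-invariant, but $\mu(g\alpha,g\beta)\mu(\alpha,\beta)^{-1}$ is a sign for all $g\in G$ and $\alpha,\beta\in\Gamma$. Fix monomials $X^\alpha\in\Tbar$ of degree $\alpha$ such that
$$X^\alpha X^\beta=\mu(\alpha,\beta)X^{\alpha+\beta}\qquad\forall\;\alpha,\beta\in\Gamma.$$
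The automorphisms of $\Tbar$ over $g$ are the maps $X^\alpha\mapsto s(\alpha)X^{g\alpha}$, where $s:\Gamma\to\Kbar^\times$ satisfies
\begin{equation}\label{polar}
s(\alpha+\beta)=s(\alpha)\,s(\beta)\,\mu(g\alpha,g\beta)\,\mu(\alpha,\beta)^{-1}\qquad\forall\;\alpha,\beta\in\Gamma.
\end{equation}
In particular, there is an automorphism $\iota_0$ over $-1$ given by $X^\alpha\mapsto X^{-\alpha}$.

\begin{lemma}\label{centralizer}
{\rm(a)} An automorphism $X^\alpha\mapsto s(\alpha)X^{g\alpha}$ of $\Tbar$ commutes with $\iota_0$ if and only if all values of $s$ are signs. In that case, $s$ is constant on the cosets of $2\Gamma$.

{\rm(b)} Any two automorphisms of $\Tbar$ over $-1$ are conjugate under $\Hom(\Gamma,\Kbar^\times)$.
\end{lemma}

\begin{proof}
(a) Commuting with $\iota_0$ means that $s(-\alpha)=s(\alpha)$ for all $\alpha$, whereas \eqref{polar} gives $s(-\alpha)=s(\alpha)^{-1}$. This proves the first statement. If $s^2=1$, then \eqref{polar} yields $s(2\beta)=s(\beta)^2=1$, and then
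$$s(\alpha+2\beta)=s(\alpha)\lambda(g\alpha,g\beta)\lambda(\alpha,\beta)^{-1}=s(\alpha).$$

(b) An automorphism over $-1$ has the form $\iota_0\chi$ with $\chi\in\Hom(\Gamma,\Kbar^\times)$. Write $\chi=\psi^2$. Then $\iota_0\chi=\psi^{-1}\iota_0\psi$ by \eqref{inverts}.
\end{proof}

\subsection{}\label{defs}
A \emph{sign system} for a subgroup $H\le G$ is a family of functions $s_g:\Gamma\to\{\pm1\}$, for $g\in H$, such that each $s_g$ satisfies \eqref{polar} for $g$, and
\begin{equation}\label{cocycle}
s_{gh}(\alpha)=s_h(\alpha)\,s_g(h\alpha)\qquad\forall\;g,h\in H,\ \alpha\in\Gamma.
\end{equation}
By Lemma \ref{centralizer}(a), a sign system amounts to a lifting of $H$ to $\Tbar$ whose image commutes with $\iota_0$.

A (\emph{quadratic}) \emph{refinement} of $\lambda$ is a function $Q:\Gamma\to\Ksq$ such that
$$Q(\alpha+\beta)=Q(\alpha)\,Q(\beta)\,\lambda(\alpha,\beta)\qquad\forall\;\alpha,\beta\in\Gamma,$$
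where $\lambda$ is read modulo squares. The ratio of two refinements is a homomorphism, so a refinement is determined by its values on $e_1,\dots,e_n$.

Suppose that $\iota\in\Aut T$ lies over $-1$. For a monomial $y\in T$ of degree $\alpha$, the product $y\,\iota(y)$ lies in $\kx$. Its class in $\Ksq$ depends only on $\alpha$; denote this class by $Q_\iota(\alpha)$. If $y$ and $z$ are monomials of degrees $\alpha$ and $\beta$, with $\iota(y)=cy^{-1}$ and $\iota(z)=c'z^{-1}$, then
$$yz\,\iota(yz)=cc'\,yzy^{-1}z^{-1}=cc'\lambda(\alpha,\beta).$$
Thus $Q_\iota$ is a refinement of $\lambda$.

\begin{theorem}\label{criterion}
Let $H$ be a subgroup of $G$ containing $-1$.

{\rm(a)} $H$ lifts to $\Tbar$ if and only if $H$ has a sign system.

{\rm(b)} $H$ lifts to $T$ if and only if $H$ lifts to $\Tbar$ and $\lambda$ has an $H$-invariant refinement.
\end{theorem}

\begin{proof}
(a) A sign system gives a lifting. Conversely, by Lemma \ref{centralizer}(b), any lifting to $\Tbar$ is conjugate to a lifting $\sigma$ with $\sigma(-1)=\iota_0$. The image of $\sigma$ then commutes with $\iota_0$.

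(b) Let $\sigma$ be a lifting to $T$. It is also a lifting to $\Tbar$. Put $\iota:=\sigma(-1)$. For $g\in H$ and a monomial $y$, the monomial $y':=\sigma(g)(y)$ satisfies
$$y'\iota(y')=\sigma(g)\bigl(y\,\iota(y)\bigr)=y\,\iota(y).$$
Hence $Q_\iota$ is $H$-invariant.

Conversely, assume that $H$ lifts to $\Tbar$, and let $Q$ be an $H$-invariant refinement. Choose $c_i\in\kx$ representing $Q(e_i)$, and define $\iota\in\Aut T$ by $\iota(x_i):=c_ix_i^{-1}$. Then $Q_\iota=Q$, since these refinements agree on the $e_i$. Let $g\in H$. As $Q_\iota(ge_i)=Q(e_i)$, we can rescale $x^{ge_i}$ by an element of $\kx$ to obtain a monomial $y_i\in T$ with $y_i\,\iota(y_i)=c_i$. Define $\phi_g\in\Aut T$ by $\phi_g(x_i):=y_i$. Then $\phi_g$ lies over $g$, and it commutes with $\iota$ because
$$\iota\phi_g(x_i)=c_iy_i^{-1}=\phi_g\iota(x_i)\qquad\forall\;i.$$

By Lemma \ref{centralizer}(b), there is a lifting $\sigma$ of $H$ to $\Tbar$ with $\sigma(-1)=\iota$. For $g\in H$, the automorphism $\phi_g^{-1}\sigma(g)$ lies in $\Hom(\Gamma,\Kbar^\times)$ and commutes with $\iota$. By \eqref{inverts}, it lies in $\Hom(\Gamma,\{\pm1\})\subseteq\HH$. Therefore $\sigma(g)\in\Aut T$.
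\end{proof}

The same proof parametrizes the liftings.

\begin{corollary}\label{count}
Let $H$ be a subgroup of $G$ which contains $-1$ and lifts to $T$. The $\HH$-conjugacy classes of liftings of $H$ to $T$ are in bijection with
$$\{\,H\text{-invariant refinements of }\lambda\,\}\times H^1\bigl(H/\langle-1\rangle,\,\Hom(\Gamma,\{\pm1\})\bigr).$$
\end{corollary}

\begin{proof}
An automorphism $\iota$ over $-1$ is determined by the scalars $x_i\,\iota(x_i)$, and conjugation by $\HH$ multiplies these by arbitrary squares. So $Q_\iota$ classifies $\iota$ up to $\HH$-conjugacy. The proof above shows that the refinements $Q_{\sigma(-1)}$, for liftings $\sigma$, are exactly the invariant ones.

Fix $\iota$ which equals $\sigma(-1)$ for some lifting $\sigma$. Its centralizer in $\HH$ is $M:=\Hom(\Gamma,\{\pm1\})$, on which $-1\in H$ acts trivially. The liftings sending $-1$ to $\iota$ are the products of $\sigma$ with the $1$-cocycles $H\to M$ that are trivial at $-1$, that is, with the $1$-cocycles of $H/\langle-1\rangle$. Two of them are $\HH$-conjugate if and only if they are $M$-conjugate, which happens if and only if the cocycles are cohomologous.
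\end{proof}

\begin{lemma}\label{smallrank}
Suppose that for every homomorphism $\nu:\kx\to\FF_2$, the alternating form $\nu\circ\lambda$ on $\Gamma/2\Gamma$ has rank at most $2$. Then $\lambda$ has a $G$-invariant refinement. In particular, this holds whenever $n\le3$.
\end{lemma}

\begin{proof}
Choose a basis for the $\FF_2$-vector space $\Ksq$, with coordinate functions $\nu_j$. Only finitely many of the forms $\nu_j\circ\lambda$ are nonzero. Define $Q_j:\Gamma\to\FF_2$ to be $0$ on the radical of $\nu_j\circ\lambda$ and $1$ elsewhere. This function is $G$-invariant. Since the quotient of $\Gamma$ by the radical is $0$ or $\FF_2^2$, we have $Q_j(\alpha+\beta)=Q_j(\alpha)+Q_j(\beta)+\nu_j\lambda(\alpha,\beta)$. The function with coordinates $Q_j$ is the required refinement.
\end{proof}

\section{Binomial quotients and split quantum tori}\label{sec.split}
We next construct liftings. One source of them is a twisted group algebra obtained by factoring out a binomial ideal of $T$. We then settle the case in which $\Lambda$ has no element of order $2$.

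\subsection{}\label{quotient}
Set $V:=\Gamma/\rad\lambda$. The monomials with degrees in the free abelian group $\rad\lambda$ are central, so there is a group homomorphism $z:\rad\lambda\to T^\times$ such that each $z(\gamma)$ has degree $\gamma$. For any such $z$, let $I$ be the ideal of $T$ generated by the binomials $z(\gamma)-1$, and let $\pi:T\to R:=T/I$ be the quotient map. By a result of Goodearl \cite[Proposition 3.5(c)]{Goo}, $R$ is a twisted group algebra of $V$. More precisely, $R=\bigoplus_{v\in V}R_v$ is graded by $V$, and $\pi$ maps $\KK x^\alpha$ bijectively onto $R_{\alpha+\rad\lambda}$ for each $\alpha\in\Gamma$.

We say that an automorphism $\theta$ of $R$ \emph{lies over} an automorphism $f$ of $V$ if $\theta(R_v)=R_{fv}$ for all $v$, and we define liftings to $R$ of subgroups of $\Aut V$ accordingly.

\begin{proposition}\label{pullback}
If the image of $G$ in $\Aut V$ lifts to $R$, then $T$ is split.
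\end{proposition}

\begin{proof}
By hypothesis, there is an action $g\mapsto\theta_g$ of $G$ on $R$ such that $\theta_g$ lies over the automorphism of $V$ induced by $g$. For a monomial $y$ of degree $\alpha$, let $\sigma(g)(y)$ be the unique monomial of degree $g\alpha$ whose image in $R$ is $\theta_g\pi(y)$, and extend linearly. Two monomials with the same degree and the same image in $R$ are equal. It follows that $\sigma(g)(yy')=\sigma(g)(y)\,\sigma(g)(y')$ and $\sigma(gh)(y)=\sigma(g)\sigma(h)(y)$ for all monomials $y$, $y'$. Hence $\sigma$ is a lifting of $G$.
\end{proof}

\begin{lemma}\label{quaternion}
If $[\Gamma:\rad\lambda]=4$, then $T$ is split.
\end{lemma}

\begin{proof}
The group $V$ has order $4$ and carries a nondegenerate alternating bicharacter. Hence $V\cong\FF_2^2$, the values of $\lambda$ are signs, and $\charr\KK\ne2$. Since $\GL_n(\ZZ)$ maps onto $\GL_n(\FF_2)$, we may assume that $q_{12}=-1$ and that $x_3,\dots,x_n$ are central. In \S\ref{quotient}, take
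$$z(2e_1):=-x_1^2,\qquad z(2e_2):=-x_2^2,\qquad z(e_l):=x_l\quad(l\ge3).$$
Then $R$ is the quaternion algebra with basis $1$, $i:=\pi(x_1)$, $j:=\pi(x_2)$, $k:=ij$, where $i^2=j^2=-1$ and $ji=-ij$. It has automorphisms
$$\rho:(i,j,k)\longmapsto(j,k,i),\qquad\tau:(i,j,k)\longmapsto(-j,-i,-k),$$
which satisfy $\rho^3=\tau^2=1$ and $\tau\rho\tau=\rho^{-1}$. They generate a group of order $6$ that maps isomorphically onto $\Aut V=\GL_2(\FF_2)$. Now apply Proposition \ref{pullback}.
\end{proof}

\subsection{}
The group $\Lambda$ is finitely generated, so $\Lambda=\Lambda_2\times\Lambda'$, where $\Lambda_2$ is the $2$-primary torsion subgroup and $\Lambda'$ has no element of order $2$. Fix such a decomposition, and write $\lambda=\lambda_2\lambda'$ accordingly. Both factors are $G$-invariant alternating bicharacters.

\begin{proposition}\label{small2}
If $[\Gamma:\rad\lambda_2]$ equals $1$ or $4$, then $G$ lifts to $\Tbar$.
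\end{proposition}

\begin{proof}
We may assume that $\KK=\Kbar$. As $\Lambda'$ is a direct product of cyclic groups of infinite or odd order, there is a homomorphism $f:\Lambda'\to\kx$ with $f(c)^2=c$ for all $c\in\Lambda'$. Then $f\circ\lambda'$ is a $G$-invariant alternating square root of $\lambda'$, and so $G$ lifts to $T_{\lambda'}$ by Lemma \ref{basic}(b). If $\lambda_2=1$, we are done. Otherwise $G$ lifts to $T_{\lambda_2}$ by Lemma \ref{quaternion}, and Lemma \ref{basic}(a) applies.
\end{proof}

\begin{theorem}\label{no2}
Assume that $\Lambda$ has no element of order $2$. Then $\Tbar$ is split, and $T$ is split if and only if $\lambda$ has a $G$-invariant refinement.
\end{theorem}

\begin{proof}
Proposition \ref{small2} and Theorem \ref{criterion}(b).
\end{proof}

\begin{theorem}\label{uniparameter}
Let $\lambda=q^B$, where $q\in\kx$ is not a root of unity and $B:\Gamma\times\Gamma\to\ZZ$ is an alternating bilinear form. Then $T$ is split if and only if $q\in\KK^{\times2}$ or $B$ has rank at most $2$ modulo $2$.
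\end{theorem}

\begin{proof}
$(\Longleftarrow)$: For any homomorphism $\nu:\kx\to\FF_2$, the form $\nu\circ\lambda=\nu(q)B$ has rank at most $2$. Apply Lemma \ref{smallrank} and Theorem \ref{no2}.

$(\Longrightarrow)$: Suppose that $T$ is split and that $B$ has rank at least $4$ modulo $2$. Then $d_1$ and $d_2$ in \S\ref{normalform} are odd, and $d_2=md_1$ with $m$ odd. By Lemma \ref{basic}(c), we may assume that $\Gamma$ has the basis $(a,b,c,d):=(a_1,b_1,a_2,b_2)$. The automorphisms
$$t:b\mapsto b+a\qquad\text{and}\qquad w:b\mapsto b+c,\ \ d\mapsto d+ma$$
preserve $B$; for $w$, note that $B(b+c,d+ma)=-md_1+d_2=0$. Let $Q$ be a $G$-invariant refinement. From $Q(tb)=Q(b)$ we get $Q(a)=q^{d_1}=q$ in $\Ksq$. From $Q(wd)=Q(d)$ we get $1=Q(ma)=Q(a)^m=Q(a)$. Therefore $q$ is a square.
\end{proof}

\begin{example}\label{Sp4}
Let $\KK=\CC(q)$, and let $T$ be the tensor product of $r$ copies of the rank $2$ quantum torus with parameter $q$. Here $G=\Sp_{2r}(\ZZ)$, and $G$ lifts once $q^{1/2}$ is adjoined. By Theorem \ref{uniparameter}, the square root can be avoided only when $r=1$.
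\end{example}

\section{Rational quantum tori}\label{sec.rational}
We now show that sign systems need not exist. The obstruction comes from three relations among four unipotent elements of $G$. It leads to the classification of the split rational quantum tori.

\begin{lemma}\label{obstruction}
Let $\zeta\in\kx$ have finite even order $N$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\Gamma$ has a basis $a,b,c$ with $\lambda(a,b)=\zeta$ and $\lambda(a,c)=1$.
\item[(ii)] $\Gamma$ has a basis $a,b,c,d$ with $\lambda(a,b)=\zeta$ and $\lambda(c,d)=\zeta^m$ for some $m\in\ZZ$, and with $\lambda(\ZZ a+\ZZ b,\,\ZZ c+\ZZ d)=1$.
\end{enumerate}
If $T$ is split, then $N/2$ is odd, and in case {\rm(ii)} $m$ is even.
\end{lemma}

\begin{proof}
Note that $\charr\KK\ne2$. Define automorphisms of $\Gamma$ by
\begin{align*}
t&:b\mapsto b+a, & u&:c\mapsto c+Na,\\
v&:c\mapsto c+Nb, & w&:b\mapsto b+c,\ \ d\mapsto d+ma,
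\end{align*}
where the clause about $d$ is omitted in case (i). Evaluating $\lambda$ on pairs of basis vectors shows that all four lie in $G$. This uses $\zeta^N=1$ and $\lambda(a,c)=1$, and in case (ii) also $\lambda(b+c,d+ma)=\zeta^{-m}\zeta^m=1$. Evaluation on basis vectors gives the relations
\begin{equation}\label{relations}
tv=uvt,\qquad uw=t^Nwu,\qquad tw=wt.
\end{equation}
The elements $u$, $v$ and $t^2$ act trivially on $\Gamma/2\Gamma$.

By Theorem \ref{criterion}, there is a sign system $(s_g)$ for $G$. By Lemma \ref{centralizer}(a), each $s_g$ is constant on the cosets of $2\Gamma$. We expand the three relations by means of \eqref{cocycle}.

Evaluating the first relation at $c$, we obtain
$$s_v(c)\,s_t(c)=s_t(c)\,s_v(c)\,s_u(c),$$
so that $s_u(c)=1$. Now \eqref{polar} gives
\begin{equation}\label{su}
s_u(b+c)=s_u(b)\,\mu(b,c+Na)\,\mu(b,c)^{-1}=s_u(b)\,\zeta^{-N/2}=-s_u(b).
\end{equation}

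Evaluating the second relation at $b$, we obtain
$$s_w(b)\,s_u(b+c)=s_u(b)\,s_w(b)\,s_{t^N}(b+c).$$
In view of \eqref{su}, this says that $s_{t^N}(\alpha)=-1$, where $\alpha:=b+c$. Since $t\alpha=\alpha+a$ and $ta=a$, we have $\mu(t\alpha,ta)=\mu(\alpha,a)$, and so $s_t(\alpha+a)=s_t(\alpha)s_t(a)$ by \eqref{polar}. Consequently,
$$-1=s_{t^N}(\alpha)=\prod_{l=0}^{N-1}s_t(\alpha+la)=\bigl(s_t(\alpha)\,s_t(\alpha+a)\bigr)^{N/2}=s_t(a)^{N/2}.$$
Thus $N/2$ is odd and $s_t(a)=-1$.

In case (ii), evaluating the third relation at $d$ gives
$$s_w(d)\,s_t(d+ma)=s_t(d)\,s_w(d).$$
As $t$ fixes $a$ and $d$, equation \eqref{polar} shows that $s_t$ is a homomorphism on $\ZZ a+\ZZ d$. Hence $s_t(a)^m=1$, and therefore $m$ is even.
\end{proof}

\subsection{}
Suppose that $T$ is rational, that is, $\Lambda$ is finite. Then $T$ is a domain which is free of finite rank $[\Gamma:\rad\lambda]$ over its center. Its PI degree is therefore
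$$D:=[\Gamma:\rad\lambda]^{1/2}.$$
The case $n=2$ of the next theorem is due to Neeb \cite{Neeb}. We include it because it now takes only a few lines.

\begin{theorem}\label{rational}
Let $T$ be a rational quantum torus of rank $n$ and PI degree $D$ over any field. Then $T$ is split if and only if $n\le2$ or $4\nmid D$.
\end{theorem}

\begin{proof}
$(\Longleftarrow)$: First assume that $4\nmid D$. The $2$-primary part of $V=\Gamma/\rad\lambda$ then has order $1$ or $4$. This part is isomorphic to $\Gamma/\rad\lambda_2$, so $G$ lifts to $\Tbar$ by Proposition \ref{small2}. For any homomorphism $\nu:\kx\to\FF_2$, the form $\nu\circ\lambda$ factors through $V/2V$ and so has rank at most $2$. Lemma \ref{smallrank} and Theorem \ref{criterion}(b) show that $T$ is split.

It remains to consider $n=2$ with $4\mid D$. Here $D$ is the order of $q_{12}$, so $q_{12}\ne q_{12}^{-1}$ and $G=\SL_2(\ZZ)$. This group preserves $\mu$, and hence lifts to $\Tbar$ by Lemma \ref{basic}(b). Again Lemma \ref{smallrank} and Theorem \ref{criterion}(b) apply.

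$(\Longrightarrow)$: Assume that $n\ge3$ and $4\mid D$. Since $\Lambda$ is a finite subgroup of $\kx$, it is cyclic. So $\lambda=\xi^B$ for a root of unity $\xi$ and an alternating integer form $B$. Choose a basis as in \S\ref{normalform}, and let $N_i$ be the order of $\zeta_i:=\xi^{d_i}$. Each $\zeta_{i+1}$ is a power of $\zeta_i$, so $N_{i+1}\mid N_i$. Moreover, $V\cong\bigoplus_i(\ZZ/N_i\ZZ)^2$, whence $D=N_1\cdots N_r$. In particular, $N_1$ is even.

If $n=3$, then $4\mid N_1$, and $T$ is not split by case (i) of Lemma \ref{obstruction}.

Now let $n\ge4$, write $\zeta_2=\zeta_1^m$, and suppose that $T$ is split. By Lemma \ref{basic}(c), so is the quantum torus on the sublattice with basis $a_1,b_1,a_2,b_2$. Case (ii) of Lemma \ref{obstruction} shows that $N_1/2$ is odd and $m$ is even. But then $N_2,\dots,N_r$ are all odd, contradicting $4\mid D$.
\end{proof}

\begin{example}\label{smallest}
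Let $T_0$ be the complex quantum torus of rank $2$ with $q_{12}=\sqrt{-1}$. Then $T_0$ is split, whereas the Laurent polynomial ring $T_0[x_3^{\pm1}]$ is not. Thus splitting can be lost by adjoining a single central variable.
\end{example}

\begin{corollary}\label{fields}
All quantum tori over $\KK$ are split if and only if $\KK$ is perfect of characteristic $2$.
\end{corollary}

\begin{proof}
If $\KK$ is perfect of characteristic $2$, then $\Ksq$ is trivial and $\kx$ has no element of order $2$, so Theorem \ref{no2} applies.

Otherwise, consider the tensor square of the rank $2$ quantum torus with parameter $q$. If $\charr\KK\ne2$, take $q=-1$; the PI degree is $4$, and Theorem \ref{rational} shows that this tensor square is not split. If $\KK$ is imperfect of characteristic $2$, take $q$ to be a nonsquare. The roots of unity in $\KK$ have odd order and so are squares. Hence $q$ is not a root of unity, and Theorem \ref{uniparameter} gives the same conclusion.
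\end{proof}

\subsection{}
Let $A$ be a finite abelian group with character group $\widehat A$, and equip $V_A:=A\oplus\widehat A$ with its standard nondegenerate alternating bicharacter. The translation and multiplication operators on $\CC^A$ make the matrix algebra $M_{|A|}(\CC)$ a twisted group algebra of $V_A$, with commutation given by this bicharacter. The \emph{projective Clifford group} of $A$ is the group of automorphisms of $M_{|A|}(\CC)$ that permute its $V_A$-homogeneous components. It maps onto the symplectic group $\Sp(V_A)$.

\begin{corollary}[Galindo \cite{Gal}]\label{clifford}
If $4$ divides $|A|$, then the map from the projective Clifford group of $A$ onto $\Sp(V_A)$ has no homomorphic section.
\end{corollary}

\begin{proof}
Choose a surjection $\Gamma=\ZZ^n\to V_A$ with $n\ge3$, and let $\lambda$ be the pullback of the standard bicharacter. Then $\Gamma/\rad\lambda=V_A$, so the complex quantum torus $T_\lambda$ has PI degree $|A|$. A complex twisted group algebra of a finite abelian group is determined, as a graded algebra, by its commutation bicharacter. Hence the algebra $R$ of \S\ref{quotient} is $M_{|A|}(\CC)$ with the grading above. A section would make $T_\lambda$ split, by Proposition \ref{pullback}, contradicting Theorem \ref{rational}.
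\end{proof}

\begin{remark}
The converse of Proposition \ref{pullback} is false. The algebra $T_0$ of Example \ref{smallest} is split, and its group $G=\SL_2(\ZZ)$ maps onto $\Sp(V_A)=\SL_2(\ZZ/4\ZZ)$, where $A=\ZZ/4\ZZ$. By Corollary \ref{clifford}, the latter group does not lift to $R$. So the deduction of the corollary from Theorem \ref{rational} cannot simply be reversed.
\end{remark}

\section{Quantum tori of rank three}\label{sec.rank3}
In rank $3$, the results above suffice to treat all choices of parameters. We conclude with an example showing what is involved in higher rank.

\begin{theorem}\label{rank3}
Let $T$ be a quantum torus of rank $3$ over any field. Then $T$ fails to be split if and only if $\Lambda$ contains an element of order $4$ and has torsionfree rank at most $1$.
\end{theorem}

\begin{proof}
By Lemma \ref{smallrank} and Theorem \ref{criterion}(b), we may assume that $\KK=\Kbar$. If $\Lambda$ has no element of order $4$, then the values of $\lambda_2$ are signs. An alternating form on $\FF_2^3$ has rank $0$ or $2$, so $T$ is split by Proposition \ref{small2}.

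Assume from now on that the torsion subgroup of $\Lambda$, which is cyclic, has order $N$ divisible by $4$. View $\lambda$ as a surjective homomorphism $\bigwedge^2\Gamma\to\Lambda$. By the elementary divisor theorem, $\bigwedge^2\Gamma\cong\ZZ^3$ has a basis such that $\Lambda$ is the direct product of the cyclic groups generated by the three images, and such that the finite orders among these form a divisibility chain. Since the torsion subgroup of $\Lambda$ is cyclic, one factor has order $N$, and each of the other two is trivial or infinite.

The determinant identifies $\bigwedge^2\Gamma$ with $\Hom(\Gamma,\ZZ)$. For any basis $(a,b,c)$ of $\Gamma$, it carries $(b\wedge c,\,c\wedge a,\,a\wedge b)$ to the dual basis, up to sign. So every ordered basis of $\bigwedge^2\Gamma$ has this form, up to sign, and we can choose $a,b,c$ such that
$$\Lambda=\langle p\rangle\times\langle q\rangle\times\langle\zeta\rangle,\qquad p:=\lambda(b,c),\quad q:=\lambda(c,a),\quad\zeta:=\lambda(a,b),$$
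with $\zeta$ of order $N$. If $\Lambda$ has torsionfree rank at most $1$, we can also arrange that $q=1$. Then $T$ is not split, by case (i) of Lemma \ref{obstruction}.

In the remaining case, $p$ and $q$ both have infinite order, and we must show that $T$ is split. For $\gamma\in\Gamma$, set $\omega_\gamma(\alpha,\beta):=\det(\gamma,\alpha,\beta)$, computed in the basis $(a,b,c)$. Then
$$\lambda=p^{\omega_a}q^{\omega_b}\zeta^{\omega_c},$$
and $G$ preserves each of the three factors. For $g\in\SL(\Gamma)$ we have $\omega_\gamma(g\alpha,g\beta)=\omega_{g^{-1}\gamma}(\alpha,\beta)$. Such a $g$ therefore lies in $G$ if and only if $ga=a$, $gb=b$ and $gc\in c+N\Gamma$. Since $\det(-1)=-1$, it follows that
$$G=\langle-1\rangle\times\{g_{k,l}\mid k,l\in\ZZ\},\qquad g_{k,l}:c\mapsto c+Nka+Nlb.$$

The bicharacter $p^{\omega_a}q^{\omega_b}$ has a $G$-invariant alternating square root, obtained from square roots of $p$ and $q$. By Lemma \ref{basic}(a)(b), it suffices to lift $G$ to the quantum torus with bicharacter $\zeta^{\omega_c}$. That algebra is generated by units $x$, $y$, $z$ of degrees $a$, $b$, $c$, where $xy=\zeta yx$ and $z$ is central. Let $-1$ act by inverting $x$, $y$ and $z$, and let $g_{k,l}$ act by
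$$x\mapsto x,\qquad y\mapsto y,\qquad z\mapsto z\,x^{Nk}y^{Nl}.$$
Because $x^N$, $y^N$ and $z$ are central, the latter automorphisms give an action of $\ZZ^2$ which commutes with the action of $-1$. This is the required lifting.
\end{proof}

\begin{example}\label{lattices}
Let $L$ be a nonzero positive definite even lattice with inner product $\langle\cdot,\cdot\rangle$, and let $S$ be the complex quantum torus on $L$ with bicharacter $(-1)^{\langle\alpha,\beta\rangle}$. Choose multiplicatively independent $p_{12},p_{13},p_{23}\in\CC^\times$. On $\Gamma:=L^3$, define
$$B_{ij}(\alpha,\beta):=\langle\alpha_i,\beta_j\rangle-\langle\alpha_j,\beta_i\rangle,\qquad\lambda(\alpha,\beta):=(-1)^{\langle\alpha_1,\beta_1\rangle}\prod_{i<j}p_{ij}^{B_{ij}(\alpha,\beta)}.$$
Any $g\in G$ preserves each $B_{ij}$, and hence preserves their radicals, which are the three copies of $L$. So $g=(g_1,g_2,g_3)$ with $\langle g_i\gamma,g_j\delta\rangle=\langle\gamma,\delta\rangle$ for all $i\ne j$ and $\gamma,\delta\in L$. This forces $g_1=g_2=g_3$, and so $G$ is the isometry group $O(L)$, acting diagonally.

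A lifting of $G$ to $T_\lambda$ restricts to the subalgebra on the first copy of $L$, which is $S$. Conversely, a lifting of $O(L)$ to $S$ extends to $S\otimes\CC[L^2]$, and then Lemma \ref{basic}(a)(b) produces a lifting to $T_\lambda$. Thus $T_\lambda$ is split if and only if $O(L)$ lifts to $S$. A list of all split quantum tori would therefore have to decide this lifting question for every $L$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BRW} B. Bolt, T.G. Room and G.E. Wall, \emph{On the Clifford collineation, transform and similarity groups. I, II}, J. Austral. Math. Soc. \textbf{2} (1961), 60--79, 80--96.

\bibitem{CWW} M. Curtis, A. Wiederhold and B. Williams, \emph{Normalizers of maximal tori}, in \emph{Localization in Group Theory and Homotopy Theory}, Lecture Notes in Math. \textbf{418}, Berlin (1974) Springer-Verlag, 31--47.

\bibitem{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex Operator Algebras and the Monster}, Boston (1988) Academic Press.

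\bibitem{Gal} C. Galindo, \emph{Splitting of Clifford groups associated to finite abelian groups}, arXiv:2603.24743 (2026).

\bibitem{Goo} K.R. Goodearl, \emph{Binomial ideals in quantum tori and quantum affine spaces}, arXiv preprint (2023).

\bibitem{Gri} R.L. Griess, Jr., \emph{Automorphisms of extra special groups and nonvanishing degree $2$ cohomology}, Pacific J. Math. \textbf{48} (1973), 403--422.

\bibitem{KPS} E. Kirkman, C. Procesi and L. Small, \emph{A $q$-analog for the Virasoro algebra}, Comm. Algebra \textbf{22} (1994), 3755--3774.

\bibitem{KT} M. Korbel\'a\v r and J. Tolar, \emph{Clifford group is not a semidirect product in dimensions $N$ divisible by four}, arXiv:2305.13178 (2023).

\bibitem{Neeb} K.-H. Neeb, \emph{On the classification of rational quantum tori and the structure of their automorphism groups}, Canad. Math. Bull. \textbf{51} (2008), 261--282; arXiv:math/0511263.

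\bibitem{New} M. Newman, \emph{Integral Matrices}, New York (1972) Academic Press.

\bibitem{OP} J.M. Osborn and D.S. Passman, \emph{Derivations of skew polynomial rings}, J. Algebra \textbf{176} (1995), 417--448.

\end{thebibliography}

\end{document}
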